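# Private minimum s–t cut from memorylessness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalirrooyfard, Mitrović and Nevmyvaka proved that a minimum s–t cut can be approximated under pure differential privacy with additive error O(n/ε), at the cost of one non-private cut computation. We give a self-contained half-page proof for their algorithm. With probability at least $e^{-\varepsilon}$, the noise already contains two edges that compensate for the change in the input, and by memorylessness what remains is fresh noise. The proof gives the exact privacy constant and also works for integer noise. As a separate application, it gives an efficient private multiway cut of weight 2·OPT + O(n log k/ε).

## 1. The theorem and previous work

A graph on a public set $V$ of $n$ vertices is a vector $w\ge 0$ of weights on pairs of vertices. It has $m$ edges of positive weight. For $S\subseteq V$, let $w(S)$ be the total weight of the edges with exactly one end in $S$. Given terminals $s$ and $t$, a *cut* is a set $S$ with $s\in S$ and $t\notin S$. OPT is the least weight of a cut.

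Two graphs are *neighbors* if they differ on only one pair, and by at most 1. An algorithm $A$ with finitely many possible outputs is *ε-private* if

$$\Pr[A(w')=o]\ \ge\ e^{-\varepsilon}\Pr[A(w)=o]$$

for all neighbors $w,w'$ and all outputs $o$. This is the usual $(\varepsilon,0)$-differential privacy.

The following is the main theorem of [1] (Theorem 1.1 there), with explicit constants and a smaller failure probability.

**Theorem 1.** *For every ε > 0 there is an ε-private algorithm that, with probability at least $1-e^{-n}$, returns a cut of weight at most $\mathrm{OPT}+8n/\varepsilon$. It adds $2(n-2)$ edges to the graph and makes one call to an arbitrary exact non-private minimum s–t cut algorithm.*

As in [1], real arithmetic and sampling have unit cost. Section 3 gives a version with integer noise.

### Previous proofs

The original proof [1] conditions on all but four noise variables and reduces to four candidate cuts. It then bounds a ratio of two-dimensional Laplace integrals in three parameter ranges. For accuracy, it sorts the noise into dyadic buckets and applies a Chernoff bound to each bucket.

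The simplest previous proof I know is the *shifting mechanism* of Chandra, Dinitz, Fan and Zou [2]. They define a "dominating set" of input coordinates, on which a change of input can be undone by a correction vector depending on the change and on the output. They prove a general privacy theorem for Laplace noise on such a set. They then prove that the terminal edges form a dominating set of sensitivity 2 for the unique minimum s–t cut. They announce the resulting error as $\tilde O(n)$.

### What is new

Fixing an output and moving the noise in its favor is a known principle. It underlies [2], the analysis of Report Noisy Max [3], and the perturbed minimizer of Neel, Roth and Wu [4]. Memorylessness of exponential noise has also been used in private selection [5]. The contribution here is a shorter route from this principle to the whole of Theorem 1.

1. **One nonnegative correction covers every case.** The same rule applies whether the weight rises or falls, whether the changed edge is cut, and whether it touches a terminal. It is verified by one inequality.
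2. **One conditioning replaces the general privacy theorem.** Because the correction is nonnegative, we condition on the noise containing it. No dominating-set framework, density comparison or integral is needed.
3. **The perturbed graph is already a valid input.** The Laplace noise of [2] can make weights negative, which must be dealt with before calling a cut algorithm. We keep the nonnegative noise of [1].
4. **Accuracy involves one fixed cut.** A single use of Markov's inequality gives O(n/ε), with no logarithmic loss.

Section 2 is the entire proof, and it uses nothing from the other sections or from the cited papers. Section 3 records some refinements. Sections 4 and 5 treat the other two theorems stated in the introduction of [1].

## 2. Proof of Theorem 1

**Algorithm** (from [1]). Let $X$ be the random graph that joins every non-terminal to both $s$ and $t$. Its weights are independent and exponential, with $\Pr[X_e\ge x]=e^{-\varepsilon x/2}$. Return a minimum cut of $w+X$.

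Different cuts cross different sets of edges of $X$, so ties have probability zero.

**Privacy.** Let $w,w'$ be neighbors that differ on the pair $uv$, and fix a cut $S$. For any cut $T$, let $d(S,T)$ be the number of vertices among $u,v$ on which $S$ and $T$ disagree. Then

$$w'(T)-w'(S)+d(S,T)\ \ge\ w(T)-w(S), \tag{1}$$

because replacing $w$ by $w'$ changes $w(T)-w(S)$ by at most 1, and does not change it if $d(S,T)=0$.

Let $h$ be the graph that joins each non-terminal among $u,v$, by a unit edge, to the terminal on its own side of $S$. Then $h(S)=0$ and $h(T)=d(S,T)$. So by (1), whenever $S$ is a minimum cut of $w+X$, it is also a minimum cut of $w'+h+X$.

The coordinatewise inequality $X\ge h$ holds with probability at least $e^{-\varepsilon}$, since $h$ has at most two unit edges. By memorylessness, the conditional law of $X$ given this event is the law of $h+X$. Therefore

$$
\begin{aligned}
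\Pr[S\text{ is minimum in }w'+X]\ &\ge\ e^{-\varepsilon}\Pr[S\text{ is minimum in }w'+h+X]\\
&\ge\ e^{-\varepsilon}\Pr[S\text{ is minimum in }w+X].
\end{aligned}
$$

**Accuracy.** Fix a minimum cut $S^*$ of $w$. The output $S$ satisfies

$$w(S)\ \le\ (w+X)(S)\ \le\ (w+X)(S^*)\ =\ \mathrm{OPT}+X(S^*).$$

Here $X(S^*)$ is a sum of $n-2$ independent weights, each with $\mathbb E\,e^{\varepsilon X_e/4}=2$. Markov's inequality for $e^{\varepsilon X(S^*)/4}$ gives

$$\Pr[X(S^*)\ge 8n/\varepsilon]\ \le\ 2^n e^{-2n}\ \le\ e^{-n}. \qquad\blacksquare$$

## 3. Refinements

**Running time on sparse graphs.** A non-terminal that is isolated in $w$ can be placed directly, by comparing its two noise weights. At most $2m$ non-terminals remain, so the solver receives at most $5m$ edges. The total cost is linear time plus one non-private call on an instance of the same asymptotic size.

**Other changes of weight.** If the weight of $uv$ changes by $\tau$, the same proof with $\tau h$ in place of $h$ loses a factor of at most $e^{\varepsilon\tau}$. Running with parameter $\varepsilon/\tau$ recovers the bound $O(n\tau/\varepsilon)$ of [1] for such neighbors. Changing the edges one at a time shows that the loss between any two graphs is at most $e^{\varepsilon\|w-w'\|_1}$.

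**The privacy analysis is exact.** Let $V=\{s,t,u,v\}$, with a single edge $uv$ of weight $\tau$. Up to ties, the output is $\{s,u\}$ exactly when

$$X_{su}-X_{tu}>\tau\quad\text{and}\quad X_{tv}-X_{sv}>\tau .$$

These events are independent, and each has probability $\frac12e^{-\varepsilon\tau/2}$. So this output has probability $\frac14e^{-\varepsilon\tau}$, and the neighbors $\tau=0$ and $\tau=1$ attain the ratio $e^\varepsilon$. For the same noise, the analysis in [1] gives $e^{2\varepsilon}$.

**Integer noise.** For solvers that need integer capacities, replace each $X_e$ by $\lfloor X_e\rfloor$. This geometric variable is memoryless for integer shifts, and $\Pr[\lfloor X_e\rfloor\ge1]=e^{-\varepsilon/2}$.

Break ties by returning the minimum cut with the fewest vertices. This cut is unique: it is the set reachable from $s$ in the residual graph of a maximum flow. Inequality (1) says that no competitor gains on $S$, so it also preserves winning under this rule. The privacy proof is therefore unchanged, and the accuracy bound still holds because $\lfloor X_e\rfloor\le X_e$. The isolation lemma, which [1] uses to handle ties at finite precision, is not needed.

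## 4. Application: multiway cut

A *multiway cut* for terminals $s_1,\dots,s_k$, where $k\ge2$, is a partition of $V$ with one terminal in each part. Its weight is the total weight of the edges between parts. In this section OPT is the least such weight.

Theorem 1.3 of [1] states the bound $2\,\mathrm{OPT}+O(n\log k/\varepsilon)$. The proof there obtains this error with privacy parameter $\varepsilon\log k$. At privacy ε it therefore gives additive error $O(n\log^2k/\varepsilon)$, which is how [2] records it.

The paper [2] states the incomparable bound $1.2965\,\mathrm{OPT}+\tilde O(nk/\varepsilon)$. It also gives a lower bound of $\Omega(n\log k/\varepsilon)$ on the additive error, which the exponential mechanism attains in exponential time. Recent work [10, 11] releases all cuts at once, with a small multiplicative loss and additive error nearly linear in $n$.

To my knowledge, the following is the first efficient algorithm that achieves the bound stated in [1].

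**Theorem 2.** *For every ε > 0 there is an ε-private algorithm that, with probability at least $1-e^{-n}$, returns a multiway cut of weight at most*

$$2\,\mathrm{OPT}+\frac{36\,n\,\bigl(1+\ln(2k+2)\bigr)}{\varepsilon}.$$

*It uses $2\lceil\log_2k\rceil+1$ minimum s–t cut computations on graphs with $O(n)$ vertices and $O(m+n)$ edges, and $O((m+n)\log k)$ other operations.*

We perturb the isolating-cut algorithm of Dahlhaus et al. [6]. Private isolating cuts were studied earlier in [9]. The variable $X_{v,0}$ below plays the role of the noisy threshold in the sparse vector technique [3]. We use two standard inequalities, both of which can be checked one edge at a time:

$$w(A\setminus B)+w(B\setminus A)\le w(A)+w(B), \tag{2}$$

$$w(A\cap B)+w(A\cup B)\le w(A)+w(B). \tag{3}$$

**Algorithm.** For each non-terminal $v$, draw independent exponentials $X_{v,0},\dots,X_{v,k}$ of rate $\varepsilon/6$. For $i\in[k]=\{1,\dots,k\}$, define the price

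$$Z_i(v)=X_{v,0}+\max_{j\in[k]\setminus\{i\}}X_{v,j}-X_{v,i}.$$

Terminals have price zero, and $Z_i(S)=\sum_{v\in S}Z_i(v)$. Let $S_i$ minimize $f_i(S)=w(S)+Z_i(S)$ among the sets whose only terminal is $s_i$. Return $S_1,\dots,S_{k-1}$ and the set of all remaining vertices.

The independent continuous terms $X_{v,0}$ make each minimizer unique almost surely.

Minimizing cut weight plus prices is a minimum s–t cut problem. Merge the required terminals into $s$ and the others into $t$. Join a vertex of price $z$ to $t$ if $z>0$, and to $s$ otherwise, by an edge of weight $|z|$. The resulting cut weight equals the objective plus a constant.

**The sets $S_i$ are disjoint.** Almost surely, for all $i\ne j$ and every non-terminal $v$,

$$Z_i(v)+Z_j(v)\ge2X_{v,0}>0 .$$

Suppose $S_i\cap S_j$ is nonempty. It contains no terminal, so deleting it from both sets keeps them feasible. This strictly lowers their total price, and by (2) it does not raise their total cut weight. That contradicts optimality. Hence the output is a multiway cut.

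**Privacy.** We show that the whole tuple $(S_1,\dots,S_k)$ is ε-private. Fix a tuple of disjoint feasible sets, and let $w,w'$ be neighbors that differ on $uv$.

For each non-terminal $a\in\{u,v\}$, put $h_{a,0}=1$, and put $h_{a,i}=2$ if $a\in S_i$. All other entries of $h$ are zero. By disjointness the entries sum to at most 6, so $\Pr[X\ge h]\ge e^{-\varepsilon}$.

For such a vertex $a$, adding $h$ to $X$ lowers $Z_i(a)$ by 1 if $a\in S_i$, and raises it by at least 1 otherwise. No other price changes. So $Z_i(T)-Z_i(S_i)$ rises by at least $d(S_i,T)$ for every competitor $T$ of $S_i$.

Inequality (1) holds for arbitrary vertex sets. Hence, if the tuple is optimal for $(w,X)$, it is optimal for $(w',h+X)$. Conditioning on $X\ge h$, exactly as in Section 2, proves privacy.

**Accuracy.** Let $V_1,\dots,V_k$ be an optimal partition, with $s_i\in V_i$. Put $M_v=\max_{0\le j\le k}X_{v,j}$, so that $-M_v\le Z_i(v)\le2M_v$. Every edge between two output parts leaves some $S_i$. The output therefore has weight at most

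$$\sum_i w(S_i)\ \le\ \sum_i\bigl(w(V_i)+Z_i(V_i)-Z_i(S_i)\bigr)\ \le\ 2\,\mathrm{OPT}+3\sum_vM_v .$$

The last step uses that each vertex lies in one $V_i$ and in at most one $S_i$.

The $M_v$ are independent, and $\mathbb E\,e^{\varepsilon M_v/12}\le\sum_j\mathbb E\,e^{\varepsilon X_{v,j}/12}=2k+2$. By Markov's inequality,

$$\Pr\Bigl[\sum_vM_v\ge \frac{12n\,(1+\ln(2k+2))}{\varepsilon}\Bigr]\le e^{-n}.$$

This proves the privacy and error bounds, using $k$ cut computations.

**Reducing the number of cut computations.** We compute the same sets $S_i$ by adapting the isolating cuts argument of [7, 8].

Let $i_v$ be the index of the largest of $X_{v,1},\dots,X_{v,k}$, and let $g_v$ be its lead over the second largest. For a nonempty proper subset $I$ of $[k]$, define

$$P_I(v)=\begin{cases}X_{v,0}-g_v&\text{if } i_v\in I,\\ X_{v,0}+g_v&\text{otherwise.}\end{cases}$$

Let $R_I$ minimize $F_I(R)=w(R)+P_I(R)$ among the sets whose terminals are exactly those indexed by $I$. Since $P_I(v)+P_{[k]\setminus I}(v)=2X_{v,0}>0$, the disjointness argument above gives $R_I\cap R_{[k]\setminus I}=\varnothing$.

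For $i\in I$ we have $P_I(v)\le Z_i(v)$ for all $v$. Together with (3), this gives

$$f_i(S_i\cap R_I)+F_I(S_i\cup R_I)\le f_i(S_i)+F_I(R_I).$$

Both sets on the left are feasible for their respective problems. Optimality of $R_I$ and uniqueness of $S_i$ therefore force $S_i\subseteq R_I$.

Compute $R_I$ for the $2\lceil\log_2k\rceil$ index sets obtained by fixing one binary digit of $i-1$. Let $U_i$ be the intersection of those $R_I$ with $i\in I$. Then $S_i\subseteq U_i$. The $U_i$ are disjoint, because any two indices differ in some digit.

So we may find $S_i$ with $V\setminus U_i$ merged into the sink. These $k$ instances have disjoint sets of non-terminals, and each edge of $w$ occurs in at most two of them. Identify all their sources, and identify all their sinks. One more cut computation then solves them all.

Finally, only $O(1)$ random draws per vertex are needed. The prices $P_I(v)$ depend only on $X_{v,0}$ and on the two largest of $X_{v,1},\dots,X_{v,k}$, with their indices. The indices form a uniformly random ordered pair, and the two values can be drawn in turn by inverting distribution functions. The last step needs at most one further value, namely $X_{v,i}$ for the $i$ with $v\in U_i$. If it is not one of the top two, it is an exponential conditioned to lie below the second largest. ∎

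## 5. The lower bound

For completeness, here is a short proof of Theorem 1.2 of [1]. It uses the same instances as [1] and a standard argument, and I claim no novelty for it. Recall that $(\varepsilon,\delta)$-privacy means $\Pr[A(w)\in O]\le e^\varepsilon\Pr[A(w')\in O]+\delta$ for all neighbors $w,w'$ and all sets $O$ of outputs.

**Theorem 3.** *Let $n\ge4$, $\varepsilon\le1$ and $\delta\le0.1$. Every $(\varepsilon,\delta)$-private algorithm for minimum s–t cut has expected additive error at least $n/20$ on some unweighted $n$-vertex graph.*

**Proof.** Join each non-terminal, by a unit edge, to an independent uniformly random terminal. Then OPT = 0.

Fix a non-terminal $v$ and the edges of all the other non-terminals. Let $p$ be the probability that the algorithm puts $v$ with $s$ when the edge of $v$ is deleted. By privacy, if $v$ is joined to $t$, its edge is cut with probability at least $e^{-\varepsilon}(p-\delta)$. If $v$ is joined to $s$, its edge is cut with probability at least $e^{-\varepsilon}(1-p-\delta)$.

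The average of these two bounds is $e^{-\varepsilon}(1-2\delta)/2>1/7$. Summing over $v$, the expected error on the random graph is at least $(n-2)/7\ge n/20$. The same bound therefore holds for some fixed graph. ∎
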